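\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\af}{{\mathrm{af}}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title[A short proof of Peterson's theorem]{A short proof of Peterson's
theorem on $QH^*(G/P)$ and the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

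\begin{abstract}
Let $G/P$ be a flag variety of a simple, simply-connected complex group
$G$. A theorem stated by Peterson and proved by Lam and Shimozono
identifies a localization of the quantum cohomology of $G/P$ with a
localized quotient of the homology of the affine Grassmannian, Schubert
class by Schubert class. We give a short proof which works over $\Z$,
torus-equivariantly, and for all $P$ at once.

We write Mihalcea's Chevalley formula as a single sum over affine roots
and read off that it commutes with the affine divided difference
operators. This forces Peterson's map to be multiplicative, and no
product of affine Schubert classes has to be computed. The
Peterson--Woodward comparison formula, an ingredient of the original
proof, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}
Fix a simple, simply-connected complex algebraic group $G$ with a
parabolic subgroup $P$ and a maximal torus $T\subset P$. The subject of
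this paper is Peterson's map \cite{Pet} from the equivariant homology
$H_T(\Gr_G)$ of the affine Grassmannian to the equivariant quantum
cohomology $QH^T(G/P)$ with its quantum parameters inverted. The map
sends each affine Schubert class either to zero or to a quantum Schubert
class times a monomial in these parameters. We give a short proof that
it is a ring homomorphism (Theorem~\ref{thm:hom}), and that it becomes
an isomorphism once one divides by its kernel and localizes
(Theorem~\ref{thm:main}). This is the main theorem of Lam and Shimozono
\cite[Theorems 9.2 and 10.16]{LS}.

The argument of \cite{LS} has two stages. For $P=B$ it classifies the
Bruhat covers among superregular elements of the affine Weyl group,
builds from them elements of the Peterson subalgebra, and so computes
enough products in $H_T(\Gr_G)$ to apply Mihalcea's characterization
\cite{Mih} of $QH^T(G/B)$. For general $P$ it adds a study of the
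affinized Weyl group of the Levi factor, and Woodward's comparison
formula \cite{Woo}. Leung and Li \cite{LL} reproved the Borel case by
extracting the same products from a localization formula.

Later proofs are geometric. Chow \cite{Cho} treats all $P$ together. He
defines a map using moduli of sections of $G/P$-bundles over
$\mathbb{P}^1$, shows that it is multiplicative by virtual localization
and the Seidel representation, and identifies it by counting sections.
Gonz\'alez, Mak and Pomerleano \cite{GMP} use shift operators to make
the affine nilHecke ring act on quantum cohomology; see also \cite{CCL}.
Chan, Chan, Chow and Lam \cite{CCCL} compute such an action on the
Schubert classes of $G/P$, as a limit of an action on the stable
envelopes of $T^*(G/P)$, and deduce Peterson's theorem. Kato \cite{Kat}
proves the $K$-theoretic analogue for $G/B$ by way of semi-infinite flag
manifolds.

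Our proof starts from one standard description of each ring, and both
descriptions also underlie \cite{LS}. For $QH^T(G/P)$ it is the
Chevalley formula (Theorem~\ref{thm:chev}), and for $H_T(\Gr_G)$ it is
the description by fixed points and divided differences
(Theorem~\ref{thm:KK}). We define operators $A_i$ on quantum cohomology,
one for each affine Dynkin node, by an explicit rule under which
Peterson's map intertwines them with the divided differences on
$H_T(\Gr_G)$. The main calculation (Proposition~\ref{prop:commute})
shows that the $A_i$ commute with quantum multiplication by one divisor
class $h$. It comes down to the fact that a simple reflection permutes
the positive roots other than its own. Now multiplication by a fixed
point class in $H_T(\Gr_G)$ is a composite of the operators
$1-\al_iA_i$. The same composite on the quantum side commutes with $h$,
which generates the ring over the field of fractions of its
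coefficients. So this composite is a multiplication operator too, and
the theorem follows.

Thus we have no need of superregular elements, the Peterson subalgebra,
Mihalcea's characterization theorem, the comparison formula, or a
reduction to $P=B$. We introduce no moduli space, and we do not even
have to check the braid relations for the $A_i$. That the kernel of
Peterson's map is an ideal, and that translation classes multiply like
quantum parameters, are consequences of the proof and not steps in it.

Several of the ideas have earlier sources. The use of the affine
nilHecke ring in this subject is due to Peterson, and so, as far as we
know, is the idea of letting it act on quantum cohomology. The strategy
closest to ours is that of Kato, who identifies operators by showing
that they commute with the affine Demazure operators and evaluating them
on a cyclic vector. In his setting the commutation comes from geometry,
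and in \cite[Theorem 3.5]{FGLX} an operator for the affine node in type
$A$ is derived from his results. For the finite nodes our $A_i$ are, up
to conventions, the left divided differences of \cite{MNS}, and for all
nodes they have the form found in \cite{CCCL}. The degree function of
Section~\ref{sec:degree} is a parabolic version of Lusztig's generic
length \cite{Lus}, which we treat as a twisted length in the manner of
Dyer \cite{Dye}. Its relation to the parabolic quantum Bruhat graph is
known \cite{INS,LNSSS}, and the cancellation in
Proposition~\ref{prop:commute} is a form of the diamond lemmas of
\cite{LNSSS}. What we add is a direct proof of the commutation, and the
observation that it suffices for the whole theorem. No result of the
papers cited in this paragraph is assumed below.

\section{The equivariant quantum cohomology ring $QH^T(G/P)$}

\subsection{Notations}
Choose a Borel subgroup $B$ with $T\subset B\subset P$. We write
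$R\supset R^+$ for the roots and the positive roots, $Q^\vee$ for the
coroot lattice, and $W$ for the Weyl group, with length function $\ell$.
The simple roots, simple reflections and fundamental weights are
$\al_i$, $r_i$ and $\om_i$ for $i\in I$. A root $\al$ has coroot
$\al^\vee$ and reflection $r_\al$. Put
$S=H^T(\mathrm{pt})=\Z[\om_i\mid i\in I]$. For a statement $E$, let
$\chi(E)$ be $1$ if $E$ holds and $0$ if it does not.

The parabolic $P$ corresponds to a subset $I_P\subset I$, with root
system $R_P$, coroot lattice $Q_P^\vee$ and Weyl group $W_P$. Let
$\fl{w}$ be the shortest element of $wW_P$, and let $W^P$ be the set of
all $\fl{w}$. Define
\[
R^P=R^+\setminus R_P,\qquad \kappa=\sum_{\al\in R^P}\al .
\]
The group $W_P$ permutes $R^P$, so $\ip{\al_i^\vee,\kappa}=0$ for
$i\in I_P$. For $i\notin I_P$ we have $\ip{\al_i^\vee,\kappa}\ge2$,
because $\al_i^\vee$ pairs to $2$ with the sum of all positive roots and
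nonpositively with each positive root of $R_P$. Hence the stabilizer of
$\kappa$ is $W_P$, and
\begin{equation}\label{eq:kappa}
\ip{\al^\vee,\kappa}>0\ \text{ for }\al\in R^P,\qquad
\ip{\al^\vee,\kappa}=0\ \text{ for }\al\in R_P.
\end{equation}

\subsection{Quantum equivariant Chevalley formula}
The ring $QH^T(G/P)$ is a commutative associative algebra over
$S[q]=S[q_i\mid i\in I\setminus I_P]$, with product $*$. It is free over
$S[q]$ on the Schubert classes $\sigma^w$ for $w\in W^P$, and
$\sigma^{\id}=1$. Let $QH^T_q(G/P)$ be the ring obtained by inverting
the $q_i$. For $\la\in Q^\vee$ put
$q_\la=\prod_{i\notin I_P}q_i^{\ip{\la,\om_i}}$. This identifies
$Q^\vee/Q_P^\vee$ with the group of Laurent monomials.

The following formula was stated by Peterson and proved by Mihalcea
\cite[Theorem 6.4]{Mih}, the nonequivariant case being due to Fulton and
Woodward \cite[Theorem 10.1]{FW}. Our signs are those of \cite{LS}.

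\begin{thm}\label{thm:chev}
For $i\in I\setminus I_P$ and $w\in W^P$,
\[
\sigma^{r_i}*\sigma^w=(\om_i-w\om_i)\,\sigma^w+
\sum_{(\al,n)}\ip{\al^\vee,\om_i}\,q_{n\al^\vee}\,\sigma^{\fl{wr_\al}},
\]
where $(\al,n)$ runs over the pairs in $R^P\times\{0,1\}$ with
\begin{equation}\label{eq:cond}
\ell(\fl{wr_\al})-\ell(w)+n\ip{\al^\vee,\kappa}=1.
\end{equation}
\end{thm}

\begin{remark}
The terms with $n=0$ are often indexed by the $\al\in R^P$ such that
$wr_\al$ lies in $W^P$ and covers $w$. This is the same set. Indeed, if
\eqref{eq:cond} holds with $n=0$, then $wr_\al>w$, so $\fl{wr_\al}$
covers $w$ and equals $wr_\gamma$ for some $\gamma\in R^+$. Then
$r_\gamma\kappa=r_\al\kappa\ne\kappa$, which forces $\gamma=\al$.
\end{remark}

We shall use only the divisor class
$h=\sum_{i\notin I_P}\ip{\al_i^\vee,\kappa}(\sigma^{r_i}-\om_i)$. With
the same range of summation as in Theorem~\ref{thm:chev}, it satisfies
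\begin{equation}\label{eq:h}
h*\sigma^w=-(w\kappa)\,\sigma^w+
\sum_{(\al,n)}\ip{\al^\vee,\kappa}\,q_{n\al^\vee}\,\sigma^{\fl{wr_\al}}.
\end{equation}
The next lemma expresses the familiar principle that divisors generate
equivariant quantum cohomology after localization; compare
\cite{CKS,Mih}.

\begin{lem}\label{lem:commutant}
Let $L$ be an $S[q^{\pm1}]$-linear endomorphism of $QH^T_q(G/P)$ which
commutes with multiplication by $h$. Then $L(a)=L(1)*a$ for all $a$.
\end{lem}
\begin{proof}
Let $p=|W^P|$, and let $\Delta\in S[q]$ be the determinant of the matrix
expressing the quantum powers $1,h,\dots,h^{p-1}$ in the Schubert basis.
Modulo the $q_i$, multiplication by $h$ is triangular by \eqref{eq:h},
with $p$ distinct diagonal entries $-w\kappa$. So modulo the $q_i$ no
nonzero polynomial over $S$ of degree less than $p$ annihilates $h$, and
therefore $\Delta\ne0$. By Cramer's rule $\Delta a$ is a polynomial in
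$h$ over $S[q^{\pm1}]$, whence $L(\Delta a)=L(1)*\Delta a$. We may
cancel $\Delta$, since $QH^T_q(G/P)$ is free over the domain
$S[q^{\pm1}]$.
\end{proof}

\section{Affine Weyl group}

\subsection{Roots and inversions}
The facts in this subsection are standard; see \cite{Hum}. The elements
of $W_\af=W\ltimes Q^\vee$ are written $x=wt_\la$, and we put
$\bar x=w$. The group acts on the set $R_\af=R+\Z\delta$ of real affine
roots by
\begin{equation}\label{eq:action}
wt_\la(\al+n\delta)=w\al+(n-\ip{\la,\al})\delta .
\end{equation}
The root $\beta=\al+n\delta$ has \emph{finite part} $\bar\beta=\al$ and
reflection $r_\beta=r_\al t_{n\al^\vee}$, so that
$r_\beta\gamma=\gamma-\ip{\bar\beta^\vee,\bar\gamma}\beta$. It is
positive, written $\beta>0$, when $n\ge\chi(\al<0)$.

Let $I_\af=I\sqcup\{0\}$ and $\al_0=\delta-\theta$, where $\theta$ is
the highest root. A root is positive exactly when it is a nonnegative
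combination of the $\al_i$ for $i\in I_\af$, and $W_\af$ is a Coxeter
group on the $r_i=r_{\al_i}$. The set of \emph{inversions}
$\Inv(x)=\{\beta>0\mid x\beta<0\}$ has $\ell(x)$ elements. We have
$\Inv(r_i)=\{\al_i\}$, and $\ell(xr_\beta)<\ell(x)$ for
$\beta\in\Inv(x)$.

Let $W_\af^-$ be the set of shortest representatives of the cosets $xW$.
Thus $x\in W_\af^-$ if and only if $x\al>0$ for all $\al\in R^+$, or
equivalently no inversion of $x$ has finite part in $R^+$. Let
$\tQ=\{\la\in Q^\vee\mid \ip{\la,\al_i}\le0\text{ for all }i\in I\}$,
and call $\la\in\tQ$ \emph{regular} if all these inequalities are
strict. By \eqref{eq:action}, $t_\la\in W_\af^-$ for $\la\in\tQ$, and
$Wt_\la\subset W_\af^-$ if $\la$ is also regular.

\subsection{The set $(W^P)_\af$}
Let $(W_P)_\af=W_P\ltimes Q_P^\vee$. This is the affine Weyl group of
$R_P$, and its real roots form the set $(R_P)_\af=R_P+\Z\delta$. Since
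$W_P$ acts trivially on $Q^\vee/Q_P^\vee$, the coset $wt_\la(W_P)_\af$
determines and is determined by the pair $(\fl{w},\la+Q_P^\vee)$.
Following Peterson, put
\[
(W^P)_\af=\{x\in W_\af\mid \Inv(x)\cap(R_P)_\af=\emptyset\}.
\]
The next lemma is due to Peterson (see \cite[Section 10]{LS}), and we
include a brief proof. It plays no part in showing that Peterson's map
is multiplicative. It serves only to describe the kernel and the
localization.

\begin{lem}\label{lem:pi}\
\begin{enumerate}
\item Each coset $x(W_P)_\af$ contains exactly one element $\pi_P(x)$ of
$(W^P)_\af$.
\item If $x\in W_\af^-$ then $\pi_P(x)\in W_\af^-$.
\item For $v\in W^P$ and $\la\in Q^\vee$ we have
$\pi_P(vt_\la)=v\,\pi_P(t_\la)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As long as $x$ has an inversion $\beta\in(R_P)_\af$, replace $x$ by
the shorter element $xr_\beta$ of the same coset. This process ends in
$(W^P)_\af$. If $x$ and $xu$ both lie in $(W^P)_\af$, with
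$u\in(W_P)_\af$, then both preserve the sign of every root in
$(R_P)_\af$. Hence so does $u$. Thus $u$ has length zero in the Coxeter
group $(W_P)_\af$, and $u=\id$.

(2) Since $\pi_P(x)$ has no inversion in $R_P$, it is enough to show
that each replacement in (1) preserves the property that $x\al>0$ for
all $\al\in R^P$. Let the inversion be $\beta=\gamma+n\delta$, with
$\gamma\in R_P$ and $n\ge0$. For $\al\in R^P$ and
$k=\ip{\gamma^\vee,\al}$ we have
\[
xr_\beta\,\al=x\al-k\,x\beta=x(r_\gamma\al)-kn\delta .
\]
If $k\ge0$, the middle expression shows that this root is positive. If
$k<0$, the last one does, because $r_\gamma\al\in R^P$.

(3) The image of $\pi_P(t_\la)$ in $W$ lies in $W_P$, so $\pi_P(t_\la)$
maps the set of positive roots of $(R_P)_\af$ into itself. As $v$ keeps
these roots positive, $v\,\pi_P(t_\la)$ lies in $(W^P)_\af$. It also
lies in $vt_\la(W_P)_\af$.
\end{proof}

\section{The degree function}\label{sec:degree}
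For $x=wt_\la\in W_\af$ and $\beta\in R_\af$ define
\[
\sigma(x)=q_\la\,\sigma^{\fl{w}},\qquad
d(x)=\ell(\fl{w})+\ip{\la,\kappa},\qquad
m(x,\beta)=\ip{\bar\beta^\vee,\bar x\kappa}.
\]
All three depend on $x$ only through the coset $x(W_P)_\af$. As the
coset varies, $\sigma(x)$ runs once through an $S$-basis of
$QH_q^T(G/P)$, and $d(x)$ is the usual degree of $\sigma(x)$. Clearly
$m(yx,y\beta)=m(x,\beta)$ and $m(x,-\beta)=-m(x,\beta)$. By
\eqref{eq:kappa}, $m(x,\beta)$ is positive exactly when
$x^{-1}\beta\in R^P+\Z\delta$, and zero exactly when
$x^{-1}\beta\in(R_P)_\af$. We use the convention $\sgn 0=0$.

\subsection{Counting inversions with signs}

\begin{lem}\label{lem:count}
For $x,y\in W_\af$,
\[
d(yx)-d(x)=\sum_{\gamma\in\Inv(y)}\sgn m(x,\gamma).
\]
In particular $|d(r_ix)-d(x)|\le1$ for $i\in I_\af$.
\end{lem}
\begin{proof}
For $\al\in R$ let $n_x(\al)$ be the least integer $n$ with
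$x(\al+n\delta)>0$. If $x=wt_\la$, then
$n_x(\al)=\ip{\la,\al}+\chi(w\al<0)$ by \eqref{eq:action}. Exactly
$\ell(\fl{w})$ roots of $R^P$ are made negative by $w$, so
$d(x)=\sum_{\al\in R^P}n_x(\al)$.

Consider the roots $\gamma\in x(R^P+\Z\delta)$, that is, those with
$m(x,\gamma)>0$. By the formula just obtained, $d(yx)-d(x)$ is the
number of them with $\gamma>0$ and $y\gamma<0$, minus the number with
$\gamma<0$ and $y\gamma>0$. The roots of the first kind are the
inversions of $y$ on which $m(x,\cdot)$ is positive. The negatives of
the roots of the second kind are the inversions of $y$ on which
$m(x,\cdot)$ is negative.
\end{proof}

\begin{lem}\label{lem:good}
For all $x\in W_\af$ we have $d(x)+\ell(x)\ge0$, with equality if and
only if $x\in W_\af^-\cap(W^P)_\af$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:count},
$d(x)+\ell(x)=\sum_{\gamma\in\Inv(x)}(1+\sgn m(\id,\gamma))$. The terms
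are nonnegative, and they all vanish if and only if no inversion of $x$
has finite part in $R^P\cup R_P=R^+\cup R_P$.
\end{proof}

\begin{lem}\label{lem:sign}
If $\beta>0$ then $\sgn\bigl(d(r_\beta x)-d(x)\bigr)=\sgn m(x,\beta)$.
\end{lem}
\begin{proof}
If $m(x,\beta)=0$, then $r_\beta x=xr_{x^{-1}\beta}\in x(W_P)_\af$ and
both sides vanish. Exchanging $x$ and $r_\beta x$ negates both sides, so
we may assume that $m(x,\beta)>0$.

The map $\gamma\mapsto\gamma'=-r_\beta\gamma$ is an involution of
$\Inv(r_\beta)$ which fixes $\beta$. The sum $\gamma+\gamma'$ is a
multiple of $\beta$, and a positive multiple because $\gamma,\gamma'>0$.
For a $W$-invariant inner product, $m(x,\gamma)$ has the sign of
$(\bar\gamma,\bar x\kappa)$, which is linear in $\gamma$. Hence at least
one of $m(x,\gamma)$ and $m(x,\gamma')$ is positive. Now apply
Lemma~\ref{lem:count} with $y=r_\beta$. Every orbit of the involution
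contributes at least $0$, and the orbit $\{\beta\}$ contributes $1$.
\end{proof}

\subsection{The Chevalley formula as a sum over affine roots}

\begin{prop}\label{prop:chev}
For $x\in W_\af$,
\[
h*\sigma(x)=-(\bar x\kappa)\,\sigma(x)+
\sum_{\substack{\beta>0\\ d(r_\beta x)=d(x)+1}}
m(x,\beta)\,\sigma(r_\beta x).
\]
\end{prop}
\begin{proof}
We may take $x=wt_\la$ with $w\in W^P$. By Lemma~\ref{lem:sign}, every
$\beta$ in the sum has $m(x,\beta)>0$. The roots of either sign with
$m(x,\beta)>0$ are the $\beta=w\al+n\delta$ with $\al\in R^P$ and
$n\in\Z$. For these we have $m(x,\beta)=\ip{\al^\vee,\kappa}$ and
$r_\beta x=wr_\al t_{\la+n\al^\vee}$. Thus $d(r_\beta x)-d(x)$ is the
left side of \eqref{eq:cond}, which we call $f_\al(n)$.

Lemma~\ref{lem:sign}, applied to whichever of $\pm\beta$ is positive,
shows that $f_\al(n)>0$ if $\beta>0$ and $f_\al(n)<0$ if $\beta<0$. So
the sum runs over all $(\al,n)\in R^P\times\Z$ with $f_\al(n)=1$, and
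moreover $f_\al(-1)<0<f_\al(1)$. As $f_\al$ is integer valued and
strictly increasing, $f_\al(n)=1$ forces $n\in\{0,1\}$. The formula is
therefore \eqref{eq:h} multiplied by $q_\la$.
\end{proof}

\section{Affine divided difference operators}
Let $W_\af$ act on $S$ through $x\mapsto\bar x$, so that translations
act trivially. For $i\in I_\af$ and $f\in S$ put
$\partial_if=(f-r_if)/\bar\al_i\in S$. For a weight $\mu$ this gives
$\partial_i\mu=\ip{\bar\al_i^\vee,\mu}$. Define an additive operator
$A_i$ on $QH^T_q(G/P)$ by
\begin{equation}\label{eq:Aq}
A_i\,\sigma(x)=\begin{cases}
\sigma(r_ix)&\text{if $d(r_ix)=d(x)-1$,}\\
0&\text{otherwise,}\end{cases}
\end{equation}
and by the rule
\begin{equation}\label{eq:leibniz}
A_i(fa)=(\partial_if)\,a+(r_if)\,A_i(a)\qquad(f\in S)
\end{equation}
for $a=\sigma(x)$. Since
$\partial_i(fg)=(\partial_if)g+(r_if)\partial_ig$, the rule
\eqref{eq:leibniz} then holds for every $a$. The operator $A_i$ commutes
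with each $q_\la$, because $q_\la\sigma(x)=\sigma(xt_\la)$ and
$d(xt_\la)=d(x)+\ip{\la,\kappa}$.

\begin{prop}\label{prop:commute}
For $i\in I_\af$ and $a\in QH^T_q(G/P)$ we have $A_i(h*a)=h*A_i(a)$.
\end{prop}
\begin{proof}
By \eqref{eq:leibniz} we may take $a=\sigma(x)$. Let $N$ be the
$S$-linear operator which sends $\sigma(x)$ to the sum over $\beta$ in
Proposition~\ref{prop:chev}, and put $\mu=\bar x\kappa$. Then
\begin{align*}
A_i(h*\sigma(x))&=-m(x,\al_i)\,\sigma(x)-(r_i\mu)\,A_i\sigma(x)
  +A_iN\sigma(x),\\
h*A_i\sigma(x)&=-(r_i\mu)\,A_i\sigma(x)+NA_i\sigma(x).
\end{align*}
So we must show that
\begin{equation}\label{eq:bracket}
A_iN\sigma(x)-NA_i\sigma(x)=m(x,\al_i)\,\sigma(x).
\end{equation}
We express both terms on the left using the set
\[
Y=\{\beta\in R_\af\mid m(x,\beta)>0\text{ and }d(r_ir_\beta x)=d(x)\}.
\]

By definition, $A_iN\sigma(x)$ is the sum of
$m(x,\beta)\,\sigma(r_ir_\beta x)$ over the $\beta>0$ with
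$d(r_ir_\beta x)=d(x)$ and $d(r_\beta x)=d(x)+1$. The first of these
equations implies $|d(r_\beta x)-d(x)|\le1$ by Lemma~\ref{lem:count}.
Given this, the second is equivalent to $m(x,\beta)>0$ by
Lemma~\ref{lem:sign}. Hence
\begin{equation}\label{eq:AN}
A_iN\sigma(x)=\sum_{\beta\in Y,\ \beta>0}m(x,\beta)\,\sigma(r_ir_\beta x).
\end{equation}

Likewise $NA_i\sigma(x)$ is the sum of
$m(r_ix,\gamma)\,\sigma(r_\gamma r_ix)$ over the $\gamma>0$ with
$d(r_\gamma r_ix)=d(x)$ and $d(r_ix)=d(x)-1$. Given the first equation,
the same two lemmas show that the second is equivalent to
$m(r_ix,\gamma)>0$. Substituting $\gamma=r_i\beta$, so that
$r_\gamma r_i=r_ir_\beta$ and $m(r_ix,\gamma)=m(x,\beta)$, we obtain
\begin{equation}\label{eq:NA}
NA_i\sigma(x)=\sum_{\beta\in Y,\ r_i\beta>0}m(x,\beta)\,\sigma(r_ir_\beta x).
\end{equation}

The conditions $\beta>0$ and $r_i\beta>0$ agree unless
$\beta=\pm\al_i$, so all other terms cancel in the difference of
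\eqref{eq:AN} and \eqref{eq:NA}. Put $k=m(x,\al_i)$. The root $\al_i$
lies in $Y$ exactly when $k>0$, and then contributes $k\,\sigma(x)$ to
\eqref{eq:AN} alone. The root $-\al_i$ lies in $Y$ exactly when $k<0$,
and then contributes $-k\,\sigma(x)$ to \eqref{eq:NA} alone. In every
case the difference is $k\,\sigma(x)$, which proves \eqref{eq:bracket}.
\end{proof}

\section{Homology of the affine Grassmannian}
Let $\Gr_G=G(\C((t)))/G(\C[[t]])$. Its equivariant homology
$H_T(\Gr_G)$ is a commutative $S$-algebra under the Pontryagin product,
which comes from the identification of $\Gr_G$ with a group of based
loops. It is free over $S$ on the Schubert classes $\xi_x$ for
$x\in W_\af^-$, and $\xi_\id=1$. Each $\la\in Q^\vee$ is a loop in $T$
and so gives a $T$-fixed point, whose class we call
$\psi_\la\in H_T(\Gr_G)$.

We need two standard facts. The first is the localization theorem,
together with the remark that the fixed points form a subgroup. The
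second is the description of Schubert classes by divided differences,
which holds for every Kac--Moody flag variety and is due to Kostant and
Kumar \cite{KK} and Arabia \cite{Ara}. Both are recorded with the
present conventions in \cite[Sections 3.2 and 4]{Lam}.

\begin{thm}\label{thm:KK}\
\begin{enumerate}
\item The $\psi_\la$ form a basis of $\Frac(S)\otimes_SH_T(\Gr_G)$ over
$\Frac(S)$. They satisfy $\psi_0=1$ and
$\psi_\la\psi_\mu=\psi_{\la+\mu}$.
\item Let $W_\af$ act on this space by
$wt_\la\cdot(f\psi_\mu)=(wf)\,\psi_{w(\la+\mu)}$, and put
$A_i=\bar\al_i^{-1}(1-r_i)$ for $i\in I_\af$. Then for $x\in W_\af^-$,
\[
A_i\,\xi_x=\begin{cases}
\xi_{r_ix}&\text{if $\ell(r_ix)=\ell(x)+1$ and $r_ix\in W_\af^-$,}\\
0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{thm}

It is immediate from the definitions that these operators $A_i$ obey
\eqref{eq:leibniz}, and that $t_\la$ acts as multiplication by
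$\psi_\la$.

\section{Peterson's theorem}
Peterson's map is the $S$-linear map $\Phi_P:H_T(\Gr_G)\to QH_q^T(G/P)$
given for $x=wt_\la\in W_\af^-$ by
\[
\Phi_P(\xi_x)=\begin{cases}
\sigma(x)=q_\la\,\sigma^{\fl{w}}&\text{if $x\in(W^P)_\af$,}\\
0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:intertwine}
For $i\in I_\af$ we have $\Phi_P\circ A_i=A_i\circ\Phi_P$.
\end{lem}
\begin{proof}
Both operators $A_i$ obey \eqref{eq:leibniz}, so it suffices to compare
the two sides on $\xi_x$ for $x\in W_\af^-$. Put $e=d+\ell$. By
Lemma~\ref{lem:good}, Theorem~\ref{thm:KK}(2) and \eqref{eq:Aq},
\begin{align*}
\Phi_P(A_i\xi_x)&=\chi\bigl(\ell(r_ix)=\ell(x)+1\text{ and }e(r_ix)=0\bigr)
 \,\sigma(r_ix),\\
A_i\Phi_P(\xi_x)&=\chi\bigl(d(r_ix)=d(x)-1\text{ and }e(x)=0\bigr)
 \,\sigma(r_ix).
\end{align*}
Recall that $e\ge0$, and that $d$ and $\ell$ each change by at most $1$
in passing from $x$ to $r_ix$. The first condition therefore gives
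$0\le e(x)\le e(r_ix)=0$, and the second gives
$0\le e(r_ix)\le e(x)=0$. So either condition forces $e(x)=e(r_ix)=0$,
and then it implies the other.
\end{proof}

\begin{thm}\label{thm:hom}
The map $\Phi_P$ is a homomorphism of $S$-algebras.
\end{thm}
\begin{proof}
For $i\in I_\af$ consider the operator $s_i=1-\bar\al_iA_i$ on
$QH_q^T(G/P)$. It commutes with the $q_\la$, and with multiplication by
$h$ by Proposition~\ref{prop:commute}. By \eqref{eq:leibniz} it
satisfies $s_i(fa)=(r_if)\,s_i(a)$ for $f\in S$. By
Lemma~\ref{lem:intertwine}, $\Phi_P(r_i\cdot\xi)=s_i\Phi_P(\xi)$ for all
$\xi\in H_T(\Gr_G)$.

Given $\la\in Q^\vee$, choose any expression
$t_\la=r_{i_1}\cdots r_{i_k}$ and put $L=s_{i_1}\cdots s_{i_k}$. Since
$t_\la$ acts trivially on $S$, the operator $L$ is $S[q^{\pm1}]$-linear,
and it commutes with multiplication by $h$. Lemma~\ref{lem:commutant}
now gives
\[
\Phi_P(\psi_\la\,\xi)=\Phi_P(t_\la\cdot\xi)=L(\Phi_P(\xi))
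=L(1)*\Phi_P(\xi).
\]
As $\Phi_P(1)=1$, the case $\xi=1$ shows that $L(1)=\Phi_P(\psi_\la)$.
Hence $\Phi_P(\xi'\xi)=\Phi_P(\xi')*\Phi_P(\xi)$ whenever $\xi'$ lies in
the $S$-span of the $\psi_\la$. For an arbitrary $\xi'$,
Theorem~\ref{thm:KK}(1) provides a nonzero $f\in S$ with $f\xi'$ in this
span, and $f$ can be cancelled in the free $S$-module $QH_q^T(G/P)$.
\end{proof}

Let $J_P\subset H_T(\Gr_G)$ be the $S$-span of the $\xi_x$ with
$x\in W_\af^-\setminus(W^P)_\af$. By Lemma~\ref{lem:pi}(2), the class
$\xi_{\pi_P(t_\la)}$ is defined for every $\la\in\tQ$. We can now prove
the theorem of Peterson, Lam and Shimozono in its full form.

\begin{thm}\label{thm:main}
The submodule $J_P$ is an ideal, and $\Phi_P$ induces an isomorphism of
$S$-algebras
\[
\Psi_P:\bigl(H_T(\Gr_G)/J_P\bigr)
\bigl[\xi_{\pi_P(t_\la)}^{-1}\mid\la\in\tQ\bigr]
\longrightarrow QH^T(G/P)[q_i^{-1}\mid i\in I\setminus I_P].
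\]
For $v\in W^P$ and $\la,\nu\in\tQ$ such that
$v\,\pi_P(t_\la)\in W_\af^-$, we have
\[
\Psi_P\bigl(\xi_{v\pi_P(t_\la)}\,\xi_{\pi_P(t_\nu)}^{-1}\bigr)
=q_{\la-\nu}\,\sigma^v.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pi}(1), $\Phi_P$ sends the $\xi_x$ with
$x\in(W^P)_\af$ to distinct members of an $S$-basis. So $J_P$ is the
kernel of $\Phi_P$, and it is an ideal by Theorem~\ref{thm:hom}. Each
$\xi_{\pi_P(t_\la)}$ is sent to the unit $\sigma(t_\la)=q_\la$. The
injective homomorphism induced on $H_T(\Gr_G)/J_P$ therefore extends to
an injective homomorphism $\Psi_P$ on the localization. The stated
formula follows from Lemma~\ref{lem:pi}(3).

Finally, let $v\in W^P$ and $\mu\in Q^\vee$, and write $\mu=\la-\nu$
with $\la,\nu\in\tQ$ regular. Then $vt_\la\in W_\af^-$, so
$v\,\pi_P(t_\la)=\pi_P(vt_\la)\in W_\af^-$ by Lemma~\ref{lem:pi}. Thus
$q_\mu\sigma^v$ is in the image, and $\Psi_P$ is surjective.
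\end{proof}

\begin{remark}
For $P=B$ we have $J_B=0$ and $\pi_B=\id$, so
Theorem~\ref{thm:main} is the isomorphism
$\xi_{wt_\la}\xi_{t_\nu}^{-1}\mapsto q_{\la-\nu}\sigma^w$ from
$H_T(\Gr_G)[\xi_{t_\la}^{-1}\mid\la\in\tQ]$ to $QH_q^T(G/B)$. For any
$P$, base change along the evaluation $S\to\Z$ at $0$ gives the
corresponding theorem for $H_*(\Gr_G)$ and $QH^*(G/P)$.
\end{remark}

\begin{ex}
Let $G=SL_2$ and $P=B$, and write $\al=\al_1$, $q=q_1$ and
$\sigma=\sigma^{r_1}$. Then
$\xi_{r_0}=A_0\cdot1=(\psi_{\al^\vee}-1)/\al$ and
$\Phi_B(\xi_{r_0})=q^{-1}\sigma$. Using $s_1\sigma=\sigma-\al$ we find
\[
\Phi_B(\psi_{\al^\vee})=1+\al q^{-1}\sigma,\qquad
\Phi_B(\psi_{-\al^\vee})=1-\al q^{-1}(\sigma-\al).
\]
The relation $\psi_{\al^\vee}\psi_{-\al^\vee}=1$ becomes
$\sigma*\sigma=\al\sigma+q$, the defining relation of
$QH^T(\mathbb{P}^1)$.
\end{ex}

\section{Application to quantum cohomology}
For $u,v,w\in W^P$ and $\eta\in Q^\vee$, the equivariant Gromov--Witten
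invariant $c_{u,v}^{w,\eta,P}\in S$ is the coefficient of
$q_\eta\sigma^w$ in $\sigma^u*\sigma^v$.

\begin{cor}\label{cor:constants}
Suppose that $x,y,z\in W_\af^-\cap(W^P)_\af$ satisfy
$\sigma(x)=q_\la\sigma^u$, $\sigma(y)=q_\mu\sigma^v$ and
$\sigma(z)=q_{\la+\mu+\eta}\,\sigma^w$. Then $c_{u,v}^{w,\eta,P}$ is the
coefficient of $\xi_z$ in $\xi_x\xi_y$. Such $x,y,z$ exist for all
$u,v,w,\eta$.
\end{cor}
\begin{proof}
Apply $\Phi_P$ to $\xi_x\xi_y$ and compare coefficients of $\sigma(z)$.
For existence, choose $\la\in Q^\vee$ with $\ip{\la,\al_i}=0$ for
$i\in I_P$ and $\ip{\la,\al_i}<0$ for $i\in I\setminus I_P$, and put
\begin{equation}\label{eq:xyz}
x=ut_\la,\qquad y=vt_\la,\qquad z=w\,\pi_P(t_\eta)\,t_{2\la}.
\end{equation}
These lie in $(W^P)_\af$, by Lemma~\ref{lem:pi}(3) and because $t_\la$
fixes $(R_P)_\af$ pointwise. After $\la$ is replaced by a large
multiple, they send $R^P$ to positive roots by \eqref{eq:action}, and so
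they lie in $W_\af^-$ as well.
\end{proof}

The comparison formula of Peterson and Woodward \cite{Woo} was not used
above, so we obtain a proof of it. Its equivariant form was derived from
Peterson's theorem by Huang and Li \cite[Proposition 2.10]{HL}; see also
\cite{Cho}.

\begin{cor}
Let $u,v,w\in W^P$ and $\eta\in Q^\vee$, and write
$\pi_P(t_\eta)=w't_{\eta'}$ with $w'\in W_P$ and
$\eta'\in\eta+Q_P^\vee$. Then
$c_{u,v}^{w,\eta,P}=c_{u,v}^{ww',\eta',B}$.
\end{cor}
\begin{proof}
Take $x,y,z$ as in \eqref{eq:xyz}, so that $z=ww't_{\eta'+2\la}$. By
Corollary~\ref{cor:constants}, applied once to $P$ and once to $B$, both
sides equal the coefficient of $\xi_z$ in $\xi_x\xi_y$.
\end{proof}

\begin{thebibliography}{LNSSS}

\bibitem[Ara]{Ara} A.~Arabia, \emph{Cohomologie $T$-\'equivariante de la
vari\'et\'e de drapeaux d'un groupe de Kac--Moody}, Bull. Soc. Math.
France \textbf{117} (1989), 129--165.

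\bibitem[CCCL]{CCCL} K.~F.~Chan, K.~Chan, C.~H.~Chow and C.~H.~E.~Lam,
\emph{Iwahori--Coulomb branches, stable envelopes, and quantum
cohomology of cotangent bundles of flag varieties}, arXiv:2601.19691.

\bibitem[CCL]{CCL} K.~F.~Chan, K.~Chan and C.~H.~E.~Lam, \emph{Quantum
cohomology, shift operators, and Coulomb branches}, preprint, 2025.

\bibitem[Cho]{Cho} C.~H.~Chow, \emph{Peterson--Lam--Shimozono's theorem
is an affine analogue of quantum Chevalley formula}, arXiv:2110.09985.

\bibitem[CKS]{CKS} I.~Ciocan-Fontanine, B.~Kim and C.~Sabbah, \emph{The
abelian/nonabelian correspondence and Frobenius manifolds}, Invent.
Math. \textbf{171} (2008), 301--343.

\bibitem[Dye]{Dye} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat
intervals II: twisted Bruhat orders}, Contemp. Math. \textbf{139}, Amer.
Math. Soc., 141--165.

\bibitem[FGLX]{FGLX} N.~J.~Y.~Fan, P.~L.~Guo, C.~Li and R.~Xiong,
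\emph{Schubert calculus in the eye of the storm}, arXiv:2611.25956.

\bibitem[FW]{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product
of Schubert classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem[GMP]{GMP} E.~Gonz\'alez, C.~Y.~Mak and D.~Pomerleano,
\emph{Affine nil-Hecke algebras and quantum cohomology},
arXiv:2202.05785.

\bibitem[HL]{HL} Y.~Huang and C.~Li, \emph{On equivariant quantum
Schubert calculus for $G/P$}, J. Algebra \textbf{441} (2015), 21--56.

\bibitem[Hum]{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem[INS]{INS} M.~Ishii, S.~Naito and D.~Sagaki, \emph{Semi-infinite
Lakshmibai--Seshadri path model for level-zero extremal weight modules
over quantum affine algebras}, Adv. Math. \textbf{290} (2016),
967--1009.

\bibitem[Kat]{Kat} S.~Kato, \emph{Loop structure on equivariant
$K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.

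\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and
cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62}
(1986), 187--237.

\bibitem[Lam]{Lam} T.~Lam, \emph{Schubert polynomials for the affine
Grassmannian}, J. Amer. Math. Soc. \textbf{21} (2008), 259--281.
Numbering as in arXiv:math/0603125.

\bibitem[LS]{LS} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of
$G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204}
(2010), 49--90. Numbering as in arXiv:0705.1386.

\bibitem[LNSSS]{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and
M.~Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals
I: Lifting the parabolic quantum Bruhat graph}, arXiv:1211.2042.

\bibitem[LL]{LL} N.~C.~Leung and C.~Li, \emph{Gromov--Witten invariants
for $G/B$ and Pontryagin product for $\Omega K$}, arXiv:0810.4859.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Hecke algebras and Jantzen's
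generic decomposition patterns}, Adv. Math. \textbf{37} (1980),
121--164.

\bibitem[Mih]{Mih} L.~C.~Mihalcea, \emph{On equivariant quantum
cohomology of homogeneous spaces: Chevalley formulae and algorithms},
Duke Math. J. \textbf{140} (2007), 321--350.

\bibitem[MNS]{MNS} L.~C.~Mihalcea, H.~Naruse and C.~Su, \emph{Left
Demazure--Lusztig operators on equivariant (quantum) cohomology and
$K$-theory}, arXiv:2008.12670.

\bibitem[Pet]{Pet} D.~Peterson, \emph{Quantum cohomology of $G/P$},
lectures at MIT, 1997, unpublished.

\bibitem[Woo]{Woo} C.~Woodward, \emph{On D.~Peterson's comparison
formula for Gromov--Witten invariants of $G/P$}, Proc. Amer. Math. Soc.
\textbf{133} (2005), 1601--1609.

\end{thebibliography}

\end{document}
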